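\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Griffiths singularity at arbitrary dilution in a crystal with a first-order phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The site-diluted Blume--Capel model is studied at low temperatures, where the pure crystal has a first-order transition and the Lee--Yang theorem fails. For every host concentration $0<p<1$, above as well as below the percolation threshold, it is proved that the order parameter is analytic at zero field on the disordered side of the pure transition, and smooth but nonanalytic in an explicit region on the ordered side. In that region the $2k$-th field derivative of the free energy has size $[(2k)!]^2A_k^{2k}$, with two-sided bounds on $A_k$. At the transition the large-$k$ amplitude $A_k$ jumps from zero to approximately $2/[\pi\ln(1/p)]$.
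\end{abstract}

\maketitle

Rare regions free of impurities can order locally while a dilute crystal as a whole remains disordered. Griffiths \cite{G} proved that in the dilute Ising model this makes the magnetization nonanalytic at zero field. His theorem was later extended \cite{Su,Fr}, the singularity was shown to be compatible with infinite differentiability \cite{DKP}, and its form was related to the tail of the density of partition function zeros \cite{BH}. These proofs of nonanalyticity rest on the Lee--Yang theorem: when all zeros are imaginary, the contributions of different regions cannot cancel. Without this property, accumulation of zeros does not by itself imply a singularity, and rigorous results are scarce. One is that of Ref.~\onlinecite{GGr}, for a reduced pinning model that splits into independent finite pieces.

Timonin \cite{T} proposed that similar singularities precede first-order transitions. He described large compact clusters by the three-well potential of the pure crystal and found poles of the order parameter accumulating at zero field below the pure transition temperature $T_0$, and at nonzero fields $\pm h_c$ above it. That argument is qualitative. It controls neither sparse clusters, nor the infinite cluster, nor cancellations. The last point matters because the Lee--Yang theorem is not available here. For the Blume--Capel model, the standard lattice system with three wells, theorems of this type are known only far from the low-temperature first-order line \cite{GKP,KH}. Near that line zeros leave the imaginary axis already in the pure crystal \cite{BBCKK}. Below we prove the zero-field singularity with all clusters included, and find its strength.

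Let $G\subset\mathbb Z^d$, $d\ge2$, be the set of host sites, each site belonging to it independently with probability $p$. For a finite set $U$ take spins $\sigma_x\in\{-1,0,1\}$ on $U$, put $\sigma=0$ elsewhere, and define
\begin{align}
Z_U(h)&=\sum_\sigma e^{-H+hM},\qquad M=\sum_x\sigma_x,\nonumber\\
H&=-K\sum_{\langle xy\rangle}\sigma_x\sigma_y+\Delta\sum_x\sigma_x^2\nonumber\\
&=\frac K2\sum_{\langle xy\rangle}(\sigma_x-\sigma_y)^2+(\Delta-dK)\sum_x\sigma_x^2 .\label{H}
\end{align}
The temperature is absorbed in $K$, $\Delta$ and $h$. We write $\zeta_U=Z_U(h)/Z_U(0)$. The Gibbs probability $P_U$ and mean $\langle\cdot\rangle_U$ are taken at $h=0$ unless a field is mentioned, while $\mathbb E$ and $\mathrm{Prob}$ refer to the impurities. The quenched free energy density, divided by $-T$, is the limit over cubes
\[
f(h)=\lim_{\Lambda}|\Lambda|^{-1}\,\mathbb E\ln Z_{G\cap\Lambda}(h),
\]
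and $f'(h)$ is the average order parameter. Let $S$ be the set of sites with $\sigma\ne0$. We call its connected components droplets, and denote by $D_x$ the droplet containing $x$ (empty if $\sigma_x=0$).

For large $K$ the pure crystal has a first-order transition at $h=0$ and $\Delta=\Delta_0(K)=dK+o_K(1)$, where the phases $0,+,-$ coexist \cite{BS,FV}. Here $o_K(1)\to0$ as $K\to\infty$. The ordered side $\Delta<\Delta_0$ corresponds to $T<T_0$. We use three standard results of Pirogov--Sinai theory at $\Delta_0$.

(i) The supremum $\chi$ of $\langle|D_x|\rangle_U$ over $x$ and finite $U\subset\mathbb Z^d$ is $o_K(1)$. In a cube with $+$ boundary spins, $\langle\sigma_x\rangle=1-o_K(1)$.

(ii) With the last form of $H$ in Eq.~(\ref{H}), the logarithms of the partition functions of a cube of side $L$ with $0$ or $+$ boundary spins both equal $\psi L^d+O(L^{d-1})$. Both $\psi$ and the error constant are bounded uniformly in $K$.

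(iii) On large tori the three phases have equal limiting weights \cite{BK}, so that $P(\sigma_x=0)\ge1/4$.

Our result is the following. Put $\lambda=\ln(1/p)$ and
\[
A_k=\left(\frac{|f^{(2k)}(0)|}{[(2k)!]^2}\right)^{1/2k}.
\]
\emph{For each $0<\varepsilon<1/2$ there is $K_0(d,\varepsilon)$ such that (A) and (B) hold for all $K\ge K_0$ and all $0<p<1$.}

\emph{(A) If $\Delta>\Delta_0$, then $f$ is analytic at $h=0$. In particular $A_k\to0$.}

\emph{(B) Let $\Delta<\Delta_0$, and suppose that}
\begin{equation}
s\equiv\min\{\Delta_0-\Delta,\ \ln(2de)\}\le(\tfrac12-\varepsilon)\lambda .\label{window}
\end{equation}
\emph{Then $f$ is infinitely differentiable near $h=0$, the derivative $f^{(2k)}(0)$ has sign $(-1)^{k+1}$ for large $k$, and}
\begin{equation}
\frac{2(1-\varepsilon)}{\pi\lambda}\le\liminf A_k\le\limsup A_k\le\frac{2(1+\varepsilon)}{\pi(\lambda-s)}.\label{main}
\end{equation}
\emph{Hence the expansion of the order parameter in powers of $h$ has zero radius of convergence.}

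Condition (\ref{window}) holds for every $p$ in an interval adjoining the transition. For $p\le(2de)^{-2/(1-2\varepsilon)}$ it holds for all $\Delta<\Delta_0$.

What replaces the Lee--Yang theorem is a factor of two. A perfect region of $n$ sites has an imaginary zero near $i\pi/2n$. A symmetric system with $|M|\le n$ has no zeros off the imaginary axis within distance $\pi/n$ of the origin. An off-axis zero therefore needs twice as much ordered material as an imaginary zero at the same distance, and is exponentially rarer. To prove this in a percolating crystal we must bound the sizes of droplets, pass to a finite torus, and divide out the background surrounding the rare regions.

We first record some monotonicity properties. Summing over the signs of the spins gives $S$ a weight $w_h(S)$, with $Z_U=\sum_{S\subset U}w_h(S)$. For $x\notin S$,
\begin{equation}
\frac{w_h(S\cup x)}{w_h(S)}=2e^{-\Delta}\Big\langle\cosh\Big(h+K\!\!\sum_{y\in S,\,y\sim x}\!\!\sigma_y\Big)\Big\rangle ,\label{w}
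\end{equation}
where the mean is that of the Ising model on $S$ in the field $h$. For real $h$ this ratio increases with $S$ and $|h|$, by the Griffiths inequalities. The FKG and Holley inequalities then show that $S$ is positively associated, stochastically increasing in $U$ and $|h|$, and decreasing in $\Delta$ (compare Ref.~\onlinecite{GG}). We refer to this as monotonicity.

Let $\bar\Gamma$ be a set $\Gamma$ together with its nearest neighbors, and let $[\Gamma]$ be the event $S\cap\bar\Gamma=\Gamma$, which says that $\Gamma$ is a union of droplets. For $\Gamma\subset U$ and real $h$,
\begin{equation}
P_U[\Gamma]=w_h(\Gamma)\,P_U(\sigma=0\text{ on }\bar\Gamma).\label{drop}
\end{equation}
Given $[\Gamma]$, the remaining spins have the law $P_{U\setminus\bar\Gamma}$. By Eq.~(\ref{drop}) and monotonicity, every value of $D_x$ that avoids a set $A$, including the empty one, is at least as likely in $U\setminus A$ as in $U$. Consequently, for real $h$,
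\begin{align}
0\le P_{U\setminus A}(\sigma_x=0)-P_U(\sigma_x=0)&\le P_U(D_x\cap A\ne\emptyset),\nonumber\\
|\langle\sigma_x\rangle_{U\setminus A}-\langle\sigma_x\rangle_U|&\le2P_U(D_x\cap A\ne\emptyset).\label{infl}
\end{align}

Consider now a perfect cube $\Lambda$ of $n=L^d$ sites. We show that for $K\ge K_0$, $\Delta<\Delta_0$ and all large $L$,
\begin{equation}
Z_\Lambda(iy)=0\ \text{ for some }\ 0<y<z_0/n,\label{cube}
\end{equation}
where $z_0=(1+\varepsilon)\pi/2$. The function $\cos(z_0\sqrt u)$ is convex on $0\le u\le1$, so
\[
\zeta_\Lambda(iz_0/n)\le1-(1-\cos z_0)\langle M^2\rangle_\Lambda/n^2 .
\]
It is thus enough to make $\langle M^2\rangle_\Lambda/n^2$ close to $1$. Since $\langle M^2\rangle$ is the mean of an increasing function of $S$, we may take $\Delta=\Delta_0-\theta$ with $\theta=2dK/L$. This is the scale on which bulk and surface terms compete \cite{SS}. The measure is then that at $\Delta_0$ reweighted by $e^{\theta|S|}$. In the proof of Eq.~(\ref{cube}) unlabeled means refer to $\Lambda$ at $\Delta_0$, and constants $C,C'$ depend only on $d$.

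For any set $F$ of bonds touching $\Lambda$,
\begin{equation}
\Big\langle\exp\frac K2\sum_{xy\in F}(\sigma_x-\sigma_y)^2\Big\rangle\le e^{C(|F|+L^{d-1})}.\label{chess}
\end{equation}
To see this, work first on a large even torus. Share each term equally among the $2^{d-1}$ unit cubes containing its bond, and apply the chessboard estimate \cite{FILS}. The function on one unit cube, reflected over the torus, at most cancels the gradient part of $H$. As the partition function is at least $1$, each cube involved contributes a factor at most $3e$. Now condition on $\sigma=0$ on the outer boundary of $\Lambda$. By (iii) and positive association this event has probability at least $4^{-2dL^{d-1}}$, which gives Eq.~(\ref{chess}).

Call a connected component $\Omega$ of $\{\sigma=1\}$ or of $\{\sigma=-1\}$ a domain. Let $\gamma$ be the set of bonds joining $\Omega$ to the infinite component of its complement. The Loomis--Whitney inequality gives $|\gamma|\ge2d|\Omega|^{1-1/d}$, and there are at most $nC^j$ possible sets $\gamma$ of size $j$. A bond $xy$ belongs to the boundaries of at most $(\sigma_x-\sigma_y)^2$ domains. By Eq.~(\ref{chess}), distinct sets $\gamma_1,\gamma_2,\dots$ are all domain boundaries with probability at most
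\begin{equation}
e^{CL^{d-1}}\prod_ie^{-(K/2-C)|\gamma_i|}.\label{peierls}
\end{equation}

Fix $0<\eta<1/2$, and let $\mathcal A$ be the event that every domain has at most $(1-\eta)n$ sites. Call $\gamma$ long if $|\gamma|>\ln^2L$, and short otherwise. For short boundaries $e^{\theta|\Omega|}\le1+2\theta|\gamma|^2$. On $\mathcal A$ we have $|\gamma|\ge2d(1-\eta)^{-1/d}|\Omega|/L$, and the domains have total size at most $n$. Hence on $\mathcal A$
\begin{multline*}
e^{\theta|S|}\le\exp\{dKL^{d-1}[2-(1-\eta)^{-1/d}+o_K(1)]\}\\
\times\prod_{\rm long}e^{(K/2-C')|\gamma|}\prod_{\rm short}(1+2\theta|\gamma|^2).
\end{multline*}
Expand the last product, sum over the possible families of boundaries, and use Eq.~(\ref{peierls}). For $C'$ large enough the long boundaries give a factor tending to $1$ as $L\to\infty$, and the short ones give $e^{\theta n\,o_K(1)}$. Thus
\[
\ln\langle e^{\theta|S|};\mathcal A\rangle\le dKL^{d-1}[2-(1-\eta)^{-1/d}+o_K(1)].
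\]
On the other hand, by (ii) the outermost layer of $\Lambda$ is entirely $+$ with probability at least $e^{-(dK+C)L^{d-1}}$. Conditioning on this and using (i) with Jensen's inequality, we get
\[
\ln\langle e^{\theta|S|}\rangle\ge dKL^{d-1}[1-o_K(1)].
\]
For large $K$ the probability of $\mathcal A$ at $\Delta_0-\theta$ therefore tends to zero as $L\to\infty$. Outside $\mathcal A$ we have $|M|\ge(1-2\eta)n$, and a small $\eta=\eta(\varepsilon)$ yields Eq.~(\ref{cube}). From now on constants may depend on all fixed parameters.

Next we bound the sizes of droplets in the dilute crystal under the assumptions of (B). Put $\kappa=(4d+2)\chi$, take $K_0$ so large that $\kappa\le\varepsilon/4$, and define
\begin{equation}
c=(1-\kappa)\lambda-s.\label{c}
\end{equation}
Condition (\ref{window}) then gives the inequality on which the proof turns,
\begin{equation}
\pi c>\lambda z_0 .\label{key}
\end{equation}

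Let $W\subset\mathbb Z^d$ be finite and $\Gamma\subset W$. By Eq.~(\ref{drop}) and monotonicity, $P_U[\Gamma]$ is at most $e^{(\Delta_0-\Delta)|\Gamma|}$ times its value at $\Delta_0$. At $\Delta_0$, for $y\in U\subset W$, Bayes' formula and Eq.~(\ref{infl}) give
\begin{multline*}
\frac{P_{U-y}(\sigma=0\text{ on }\bar\Gamma)}{P_U(\sigma=0\text{ on }\bar\Gamma)}
=\frac{P_{U\setminus\bar\Gamma}(\sigma_y=0)}{P_U(\sigma_y=0)}\\
\le1+2P_W(D_y\cap\bar\Gamma\ne\emptyset).
\end{multline*}
Remove the impurity sites from $W$ one at a time and average over those outside $\Gamma$. Since $1-p\le\lambda$ and $\sum_yP_W(D_y\cap\bar\Gamma\ne\emptyset)\le(2d+1)\chi|\Gamma|$, this costs a factor at most $e^{\kappa\lambda|\Gamma|}$. The event $\Gamma\subset G$ has probability $e^{-\lambda|\Gamma|}$. So, when $s=\Delta_0-\Delta$,
\begin{equation}
\mathbb EP_{G\cap W}[\Gamma]\le e^{-c|\Gamma|}P_W^{\Delta_0}[\Gamma].\label{compare}
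\end{equation}
When $s=\ln(2de)$ we use instead $\mathbb EP_{G\cap W}[\Gamma]\le p^{|\Gamma|}$, and the fact that a site lies in at most $(2de)^j$ connected sets of size $j$. In both cases
\begin{equation}
\mathbb EP_{G\cap W}(|D_x|=j)\le e^{-cj}.\label{tail}
\end{equation}

We also need a bound for several droplets on a torus of side $R$ and volume $V=R^d$, diluted in the same way. Put $\ell=\lceil\ln^2R\rceil$, call a droplet large if it has more than $\ell$ sites, and let $N$ be the total size of the large droplets. For any fixed $0<a<c$ and large $R$,
\begin{equation}
\mathbb E\,\Phi(G)\le2,\qquad\text{where }\ \Phi(U)=\langle e^{aN}\rangle_U .\label{Phi}
\end{equation}
It suffices to show that $\mathbb EP_G(N=j)\le e^{-(c-o(1))j}$ as $R\to\infty$, uniformly in $j>\ell$. Let $\Gamma$ be the union of the large droplets, with $|\Gamma|=j$. It has at most $j/\ell$ components. If $s=\ln(2de)$, there are at most $(V^2+1)^{j/\ell}(2de)^j$ such sets, each of probability at most $p^j$, and this is enough.

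If $s=\Delta_0-\Delta$, choose one coordinate hyperplane in each direction so that their union meets $\Gamma$ in a set $X$ with $|X|\le dj/R$. The complement $W$ of the hyperplanes is a cube of $\mathbb Z^d$. With $\Gamma'=\Gamma\setminus X$, Eqs.~(\ref{w}) and (\ref{drop}) and monotonicity give
\[
P_G[\Gamma]\le e^{C|X|}P_{G\cap W}[\Gamma'].
\]
Mark one site in each of the at most $j/\ell+2d|X|$ components of $\Gamma'$. The hyperplanes, $X$ and the marks can be chosen in $e^{o(j)}$ ways. Once they are fixed, the events $[\Gamma']$ are disjoint. Summing Eq.~(\ref{compare}) over $\Gamma'$ proves Eq.~(\ref{Phi}).

These bounds show that $f$ is smooth and that its derivatives can be computed on a torus of moderate size. Let $u_j(h)$ be the disorder average of $\langle\sigma_0\rangle$ in $G\cap[-j,j]^d$. By Eq.~(\ref{drop}) and monotonicity, a real field multiplies the probability of $D_0=D$ by at most $e^{|h||D|}$. Equations (\ref{infl}) and (\ref{tail}) then give $|u_{j+1}-u_j|\le Ce^{-c'j}$, with $c'>0$, for real $|h|\le a/2$. The same estimate for a general cube shows that $u_j\to f'$.

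In the strip $|\mathrm{Im}\,h|\le\varrho\equiv(2j+3)^{-d}$ both $u_j$ and $u_{j+1}$ are analytic and bounded by $2$, because $|M\,\mathrm{Im}\,h|\le1$. Apply the two-constants theorem in a disc of radius $\varrho$ about a real point $|h|\le a/4$, followed by Cauchy's estimate. With a smaller $c'$, independent of $m$,
\[
|u_{j+1}^{(m)}(h)-u_j^{(m)}(h)|\le C\,m!\,(2/\varrho)^me^{-c'j}.
\]
So $u_j$ converges with all its derivatives, and $f$ is infinitely differentiable near $0$.

By Eq.~(\ref{Phi}), the same bound holds with $u_{j+1}$ replaced by the average magnetization per site on the torus of side $R=2j+2$. Writing $f_R=V^{-1}\mathbb E\ln Z_G$ for that torus, we obtain
\begin{equation}
f^{(2k)}(0)-f_R^{(2k)}(0)\to0\quad\text{for }R=2k^2,\ k\to\infty .\label{torus}
\end{equation}

We turn to the background. The next estimate is in the spirit of Dobrushin and Shlosman \cite{DS}, but it requires control of impurity boundary conditions only. Let $\alpha>0$, and let $\ell$ be any integer exceeding a constant that depends on $\alpha,d,K,\Delta$. Suppose that a finite set $G_0$, in $\mathbb Z^d$ or in a torus of side greater than $5\ell$, satisfies
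\begin{equation}
\langle e^{\alpha|D_x|};|D_x|>\ell\rangle_{G_0}\le1\quad\text{for all }x.\label{good}
\end{equation}
We claim that for complex $|h|\le\ell^{-2d-1}$ and all $x\in U\subset G_0$, we have $\zeta_U\ne0$ and
\begin{equation}
\Big|\ln\frac{\zeta_U}{\zeta_{U-x}}\Big|\le\delta\equiv\ell^{2d+1}|h|^2+e^{-\alpha\ell/3}.\label{ratio}
\end{equation}

The proof is by induction on $|U|$. By monotonicity, Eq.~(\ref{good}) holds in every subset of $G_0$. Let $\Sigma$ be the set of sites of $U$ at sup-distance $2\ell$ from $x$, so that $|\Sigma|\le(5\ell)^d$. Let $\Gamma$ be the union of the droplets meeting $\Sigma$, and $N_\Gamma$ the total size of the large ones among them. Given $\Gamma$, the other spins live on $U_\Gamma=U\setminus(\Sigma\cup\bar\Gamma)$. Put $g(\Gamma)=w_h(\Gamma)/w_0(\Gamma)$ and
\[
Y=g(\Gamma)\frac{\zeta_{U_\Gamma-x}}{\zeta_{U-x}},\qquad
\tau=\frac{P_U(\sigma_x=0\,|\,\Gamma)}{P_U(\sigma_x=0)}.
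\]
Let $q=\zeta_I/\zeta_{I-x}$, where $I$ is the part of $U_\Gamma$ enclosed by $\Sigma$. Decomposing $Z_U(h)$ and $Z_{U-x}(h)$ according to $\Gamma$ gives $\zeta_U/\zeta_{U-x}=\langle Yq\rangle_U$ and $\langle Y\tau\rangle_U=1$. Therefore
\begin{equation}
\zeta_U/\zeta_{U-x}-1=\langle Y(q-1)\rangle_U+\langle Y(1-\tau)\rangle_U .\label{rec}
\end{equation}

The three quantities are bounded as follows. First, $\zeta_I=\langle\cosh hM\rangle_I$ and $|I|\le(4\ell)^d$, so $|q-1|\le C\ell^{2d}|h|^2$.

Second, $|h|$ and $\delta$ are at most $\ell^{-d-2}$, and $|\Gamma|\le\ell|\Sigma|+N_\Gamma$. The induction hypothesis gives
\[
|Y|\le e^{|h||\Gamma|+\delta|\Sigma\cup\bar\Gamma|}\le2e^{\alpha N_\Gamma/4}.
\]
Revealing the droplets of the sites of $\Sigma$ one after another and using Eq.~(\ref{good}), we find $\langle|Y|^2\rangle_U\le4(1+e^{-\alpha\ell/2})^{|\Sigma|}\le8$.

Third, $P_U(\sigma_x=0)$ is bounded below by a positive constant. If $N_\Gamma=0$, then $\Sigma\cup\bar\Gamma$ is at distance at least $\ell$ from $x$, and Eqs.~(\ref{infl}) and (\ref{good}) give $|1-\tau|\le Ce^{-\alpha\ell}$. The event $N_\Gamma>0$ has probability at most $|\Sigma|e^{-\alpha\ell}$. Hence $\langle(1-\tau)^2\rangle_U\le C\ell^de^{-\alpha\ell}$.

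By the Schwarz inequality, the right side of Eq.~(\ref{rec}) has modulus at most $C(\ell^{2d}|h|^2+\ell^{d/2}e^{-\alpha\ell/2})\le\delta/2$. This completes the induction.

Statement (A) follows at once. For $\Delta\ge\Delta_0$ and finite $U\subset\mathbb Z^d$, Eq.~(\ref{infl}) gives
\[
\frac{\partial}{\partial\Delta}\ln P_U(\sigma=0\text{ on }A)=\langle|S|\rangle_U-\langle|S|\rangle_{U\setminus A}\le\chi|A|.
\]
Since $(2d+1)\chi\le1/2$, Eq.~(\ref{drop}) shows that
\[
P_U(D_x=D)\le e^{-(\Delta-\Delta_0)|D|/2}P_U^{\Delta_0}(D_x=D).
\]
So for $\Delta>\Delta_0$ every finite set satisfies Eq.~(\ref{good}), with $\alpha=(\Delta-\Delta_0)/2$ and any $\ell$. Fix a large $\ell$. By Eq.~(\ref{ratio}), the functions $|\Lambda|^{-1}\ln\zeta_{G\cap\Lambda}$ are analytic and uniformly bounded in a fixed disc. Vitali's theorem shows that $f$ is analytic there.

We return to (B) and locate the zeros of $Z_G$ on the torus, with $\ell=\lceil\ln^2R\rceil$ as before. Let $r_1$ be the smallest modulus of a zero, and $r_2$ the smallest modulus of a zero off the imaginary axis. Fix $0<b<\pi$. We claim that for large $R$, every $G$ and every $r\le R^{-1/3}$,
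\begin{align}
\ln\Phi(G)\le ab/r\ &\Longrightarrow\ r_2>r,\nonumber\\
\ln\Phi(G)\le ab/2r\ &\Longrightarrow\ r_1>r.\label{zeros}
\end{align}
There are no zeros with $|\mathrm{Im}\,h|<\pi/2V$, so we may assume $r\ge R^{-d}$.

To separate the rare regions, choose $G_0\subset G$ minimizing
\[
\Phi(G_0)\exp\frac{a|G\setminus G_0|}{4d+2},
\]
and put $B=G\setminus G_0$. Since $\Phi\ge1$, comparison with $G$ gives $|B|\le C/r$ under either hypothesis in Eq.~(\ref{zeros}). For a large droplet $D\ni x$, comparison with $G_0\setminus\bar D$ gives
\begin{align*}
\langle e^{aN};D_x=D\rangle_{G_0}&=P_{G_0}(D_x=D)\,e^{a|D|}\Phi(G_0\setminus\bar D)\\
&\ge P_{G_0}(D_x=D)\,e^{a|D|/2}\Phi(G_0).
\end{align*}
Summing over $D$ shows that $G_0$ satisfies Eq.~(\ref{good}) with $\alpha=a/2$. Thus Eq.~(\ref{ratio}) holds for $|h|\le2r$, and $\ell\delta/r\to0$ as $R\to\infty$, uniformly in the range of $r$ considered.

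Now let $\Gamma$ be the union of the droplets meeting $B$, and set $h=rz$ with $|z|\le2$. Decomposing $Z_G(h)$ according to $\Gamma$,
\[
\mathcal F(z)\equiv\frac{\zeta_G}{\zeta_{G_0}}
=\Big\langle g(\Gamma)\frac{\zeta_{G_0\setminus\bar\Gamma}}{\zeta_{G_0}}\Big\rangle_G
=\big\langle g(\Gamma)e^{O(\delta|\Gamma|)}\big\rangle_G .
\]
The zeros of $\mathcal F$ in this disc are exactly those of $Z_G(rz)$. There are at most $|B|$ small droplets in $\Gamma$. Each contributes a factor $1+O(r^2\ell^2)$ to $g$, and together they contribute $O(\ell\delta/r)$ to $\delta|\Gamma|$. Their total effect is a factor $1+o(1)$.

Let $M'$ be the magnetization of the large droplets in $\Gamma$, whose total size is at most $N$. Under the first hypothesis in Eq.~(\ref{zeros}),
\[
P_G(rN>b+v)\le e^{-av/r},\qquad v>0.
\]
Every fixed exponential moment of $rN$ thus stays bounded, and uniformly in $|z|\le2$
\[
\mathcal F(z)=\langle\cosh(zrM')\rangle_G+o(1).
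\]

Suppose that the first implication fails along a sequence $R\to\infty$. Along a subsequence the law of $rM'$ converges to a measure $\nu$ supported in $[-b,b]$, and $\mathcal F$ converges uniformly to
\[
\mathcal F_\infty(z)=\int\cosh(zu)\,d\nu(u).
\]
Off-axis zeros of $\mathcal F$ accumulate at a zero $z_*$ of $\mathcal F_\infty$ with $|z_*|\le1$. Then $\nu$ is not concentrated at $0$, and $z_*$ is not real. For real $x\ne0$ and $0<|y|\le1$ we have
\begin{align*}
\mathrm{Im}\,\mathcal F_\infty(x+iy)&=\int\sinh(xu)\sin(yu)\,d\nu\ne0,\\
\mathcal F_\infty'(iy)&=i\int u\sin(yu)\,d\nu\ne0,
\end{align*}
because $|yu|<\pi$ and neither integrand changes sign. So $z_*$ is imaginary and simple. But off-axis zeros of $\mathcal F$ come in distinct pairs $z,-\bar z$, and both members tend to $z_*$. This contradicts Hurwitz's theorem. (The same use of symmetry and simplicity underlies the local Lee--Yang theorem for pure crystals \cite{BBCKK}.)

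Under the second hypothesis $\nu$ is supported in $[-b/2,b/2]$. Then $\mathrm{Re}\,\mathcal F_\infty>0$ for $|z|\le1$, and no zero can accumulate there. This proves Eq.~(\ref{zeros}).

It remains to sum over the zeros $h_j$. Since $Z_G$ is even and of exponential type, Hadamard's factorization gives
\begin{equation}
(-1)^{k+1}f_R^{(2k)}(0)=\frac{(2k-1)!}{V}\,\mathbb E\sum_j\Big(\frac i{h_j}\Big)^{2k}.\label{sum}
\end{equation}
Every imaginary zero contributes a positive term. Take $R=2k^2$, so that $V=e^{o(k)}$. By Eqs.~(\ref{Phi}) and (\ref{zeros}) and Markov's inequality, for $r\le R^{-1/3}$,
\[
\mathrm{Prob}(r_2\le r)\le2e^{-ab/r},\quad\mathrm{Prob}(r_1\le r)\le2e^{-ab/2r}.
\]
Integration gives $\mathbb E\,r_2^{-2k}\le R^{2k/3}+2(2k)!(ab)^{-2k}$, where the first term is negligible, and similarly for $r_1$. Each period strip of height $2\pi$ contains at most $2V$ zeros. Therefore
\begin{align}
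\mathbb E\sum_{\rm off\text{-}axis}|h_j|^{-2k}&\le(2k)!\,(ab)^{-2k}e^{o(k)},\label{off}\\
\mathbb E\sum_{\rm all}|h_j|^{-2k}&\le(2k)!\,(ab/2)^{-2k}e^{o(k)}.\label{all}
\end{align}

For the lower bound choose a cube with $n=L^d=2k/\lambda+o(k)$ sites. With probability $p^n(1-p)^{2dL^{d-1}}=e^{-2k+o(k)}$ it consists of host sites and is surrounded by impurities. Its partition function is then a factor of $Z_G$, and Eq.~(\ref{cube}) with Stirling's formula gives
\begin{equation}
\mathbb E\sum_{\rm imaginary}|h_j|^{-2k}\ge(2k)!\,(\lambda z_0)^{-2k}e^{o(k)}.\label{on}
\end{equation}

By Eq.~(\ref{key}) we can choose $a<c$ and $b<\pi$ with $ab>\lambda z_0$. The off-axis contribution (\ref{off}) is then exponentially smaller than (\ref{on}). Equations (\ref{torus}) and (\ref{sum}) give the stated sign of $f^{(2k)}(0)$ and $\liminf A_k\ge1/\lambda z_0$. Letting $a\to c$ and $b\to\pi$ in Eq.~(\ref{all}) gives $\limsup A_k\le2/\pi c$. Since $z_0=(1+\varepsilon)\pi/2$ and $c\ge(1-\varepsilon/2)(\lambda-s)$, we obtain Eq.~(\ref{main}), and (B) is proved.

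In summary, the zero-field singularity predicted in Ref.~\onlinecite{T} survives the inclusion of sparse and infinite clusters at every concentration, and it begins exactly at the transition of the pure crystal. In the region (\ref{window}) the dilute crystal has no spontaneous order and all its susceptibilities are finite, so the effect is pretransitional. Its onset is discontinuous: $A_k\to0$ for $\Delta>\Delta_0$, while as $\Delta\uparrow\Delta_0$ the two bounds in Eq.~(\ref{main}) lie within factors $1\pm\varepsilon$ of $2/[\pi\ln(1/p)]$. The proof requires large $K$ and does not cover ordered-side parameters outside the region (\ref{window}). It also leaves open the singularities at $\pm h_c$ predicted for $T>T_0$, where no symmetry holds the leading zeros on a line.

\begin{thebibliography}{99}
\bibitem{G} R. B. Griffiths, Phys. Rev. Lett. \textbf{23}, 17 (1969).
\bibitem{Su} A. S\"ut\H{o}, J. Phys. A \textbf{15}, L749 (1982).
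\bibitem{Fr} J. Fr\"ohlich, in \emph{Critical Phenomena, Random Systems, Gauge Theories}, Les Houches 1984 (North-Holland, Amsterdam, 1986).
\bibitem{DKP} H. von Dreifus, A. Klein, and J. F. Perez, Commun. Math. Phys. \textbf{170}, 21 (1995).
\bibitem{BH} A. J. Bray and D. Huifang, Phys. Rev. B \textbf{40}, 6980 (1989).
\bibitem{GGr} G. Giacomin and R. L. Greenblatt, arXiv:2107.11804.
\bibitem{T} P. N. Timonin, arXiv:cond-mat/0306134.
\bibitem{GKP} T. S. Gunaratnam, D. Krachun, and C. Panagiotis, arXiv:2210.13394.
\bibitem{KH} Yu. Kozitsky and Yu. Holovatch, arXiv:2607.16958.
\bibitem{BBCKK} M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks, and R. Koteck\'y, Phys. Rev. Lett. \textbf{84}, 4794 (2000); arXiv:math-ph/0304007.
\bibitem{BS} J. Bricmont and J. Slawny, J. Stat. Phys. \textbf{54}, 89 (1989).
\bibitem{FV} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice Systems} (Cambridge University Press, 2017), Chap. 7.
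\bibitem{BK} C. Borgs and R. Koteck\'y, J. Stat. Phys. \textbf{61}, 79 (1990).
\bibitem{GG} B. T. Graham and G. R. Grimmett, arXiv:math/0512523.
\bibitem{SS} R. H. Schonmann and S. B. Shlosman, J. Stat. Phys. \textbf{83}, 867 (1996).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. \textbf{62}, 1 (1978).
\bibitem{DS} R. L. Dobrushin and S. B. Shlosman, J. Stat. Phys. \textbf{46}, 983 (1987).
\end{thebibliography}

\end{document}
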